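# Optimal Liquid Welfare for Budget-Constrained Users via Refundable Taxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider users with hard budgets who compete for shared divisible resources, and measure efficiency by *liquid welfare*. For a single resource, linear valuations and public budgets, the best approximation ratio of a truthful mechanism was known to lie between $4/3$ and $1.618$. We show that it equals $4/3$. Our mechanism levies a uniform tax on expenditure and then refunds it, so that the tax changes what a user can afford without changing what she wants. We determine the worst-case ratio at every tax rate. The ratio $4/3$ holds for any number of users, all concave valuations and all convex packing constraints. It extends to private budgets when bonds or randomized payments are allowed. We further show that a refundable tax lowers the liquid price of anarchy of the Kelly mechanism from $2$ to $4/3$, which is optimal even among mechanisms that know the budgets.

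## 1 Introduction

Bandwidth, computing capacity and advertising space are often sold to users whose payments are limited by budgets. A user may then value a resource highly and still be unable to pay for it, and no truthful mechanism can guarantee a constant fraction of the optimal social welfare. Dobzinski and Paes Leme (2014) therefore proposed *liquid welfare*, which counts the value of each user only up to her budget (see also Syrgkanis and Tardos, 2013). It has become the standard measure of efficiency in markets with budgets.

The most basic question about this measure has remained open. Suppose one divisible resource is sold to users with private linear valuations and public budgets. How well can a truthful mechanism approximate the optimal liquid welfare? Dobzinski and Paes Leme (2014) proved an upper bound of $2$ and a lower bound of $4/3$. Lu and Xiao (2015) lowered the upper bound to $(1+\sqrt5)/2\approx1.618$, and we know of no later improvement. The ratio $4/3$ was known to be attainable only for two users.

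In this paper, we treat the question as one of controlling the utilization of a shared resource. A similar viewpoint appears in Hota and Sundaram (2018). Working with failure-prone resources, they impose a uniform tax proportional to each user's investment. They describe the equilibrium by one scalar equation, a sum of individual responses that are monotone in the aggregate, and then tune the tax rate to steer utilization. In our setting, the resource is over-utilized by users whose values already exceed their budgets, since what they consume at the margin adds nothing to liquid welfare. An ordinary tax does not restrain them, because the market-clearing price falls to absorb it. We therefore *refund* the tax. It then acts only through the budget constraints.

### 1.1 Contributions

Under a refundable tax at rate $t$, an expenditure of one unit uses up $1+t$ units of budget. Our goal is to determine how liquid welfare depends on $t$ when:

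1. users report their valuations to a truthful mechanism, and
2. users submit scalar bids and reach a pure Nash equilibrium (PNE).

For the first question, we combine the tax with the Vickrey–Clarke–Groves (VCG) mechanism. We show that the result is truthful, and that its ratio is exactly $4/3$ for every $t\in[2,3]$. This closes the gap described above. The guarantee holds for all concave valuations, where the best ratio we know of was $34$ (Lu and Xiao, 2015), and for every convex packing constraint. With private budgets, the mechanism remains truthful if it may collect a bond, and it is truthful in expectation if it may randomize payments.

For the second question, we combine the tax with the proportional allocation mechanism of Kelly (1997). Caragiannis and Voudouris (2021) showed that the untaxed mechanism has liquid price of anarchy $2$. For mechanisms that know the budgets, they left a gap between $4/3$ and $2$. We show that the rate $t=3$ attains $4/3$. Finally, we show that for both mechanisms the rate must be uniform across users to attain this ratio.

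### 1.2 Related work

The clinching auction of Ausubel (2004) was adapted to budgets by Dobzinski et al. (2012) and to polymatroids by Goel et al. (2015). The liquid welfare guarantees known for these auctions have ratio $2$ (Dobzinski and Paes Leme, 2014; Hirai and Sato, 2023). Recent work studies the liquid welfare of equilibria in existing auction formats (Afiouni and Kroer, 2026; Kroll et al., 2026), and variants of proportional allocation without budgets (Caragiannis et al., 2026).

Several of our ingredients have earlier sources. For $t=0$ and linear valuations on one resource, our truthful mechanism is the uniform price auction of Dobzinski and Paes Leme (2014). Letting a user spend only part of her budget is an idea of Lu and Xiao (2015). For linear valuations, our objective is the convex program of a quasi-linear Fisher market (Cole et al., 2017) with scaled budgets. Bonds (Che and Gale, 2000) and randomized payments (Bhattacharya et al., 2010) are known ways to deter the overstatement of budgets. Share functions are a classical tool for aggregative games (Cornes and Hartley, 2005), and one case of our main lemma adapts an inequality of Johari and Tsitsiklis (2004). The lower bounds of $4/3$ are not new, and we include their short proofs for completeness.

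## 2 Liquid Welfare

Let $\mathcal N=\{1,\dots,n\}$ be the set of users. User $i$ has a valuation $v_i$ and a budget $c_i$. If she receives an amount $x_i\ge0$ and pays $p_i$, her utility is $v_i(x_i)-p_i$. Her utility is $-\infty$ if she is ever asked for more than $c_i$. When outcomes are random, she maximizes her expected utility.

The liquid welfare of an allocation $\mathbf x=(x_1,\dots,x_n)$ is
$$
\mathrm{LW}(\mathbf x):=\sum_{i\in\mathcal N}\ell_i(x_i),\qquad \ell_i(y):=\min\{v_i(y),c_i\}.
$$
We write $\mathrm{LW}^*$ for its maximum over feasible allocations.

Our mechanisms allocate deterministically. In the lower bounds, we credit a random allocation with $\sum_i\min\{\mathbb E v_i(x_i),c_i\}$, which is at least its expected liquid welfare.

## 3 Shared Resource Model

Let $\mathcal X\subset\mathbb R^n_{\ge0}$ be the set of feasible allocations. We make the following assumptions throughout.

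**Assumption 1.**

1. The set $\mathcal X$ is nonempty, compact, convex and downward closed.
2. Each $v_i:\mathbb R_{\ge0}\to\mathbb R_{\ge0}$ is continuous, concave and nondecreasing.
3. Each budget $c_i$ is positive and finite. (A sufficiently large budget models an unconstrained user.)

We denote left and right derivatives by $v'_{i,-}$ and $v'_{i,+}$, where $v'_{i,+}(0)$ may be infinite. The model includes the following settings.

1. A *single resource*, with $\mathcal X=\{\mathbf x\ge0:\sum_i x_i\le1\}$.
2. A communication network in which $x_i$ is the rate of user $i$ and links have capacities (Kelly, 1997).
3. Polymatroid constraints, which arise in sponsored search (Goel et al., 2015).

A mechanism is *truthful* if truthful reporting is a dominant strategy, and *truthful in expectation* if this holds for expected utility. Its *ratio* is the supremum of $\mathrm{LW}^*/\mathrm{LW}(\mathbf x)$ over all instances, with $\mathbf x$ the allocation under truthful reports. The *liquid price of anarchy* of a mechanism is the same supremum taken over all instances and all PNE.

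The following result fixes the target that we aim for.

**Proposition 1** (Dobzinski and Paes Leme, 2014; Caragiannis and Voudouris, 2021). *Consider a single resource, $n\ge2$ users and public budgets.*

1. *Every mechanism that is truthful in expectation has ratio at least $4/3$, even for linear valuations.*
2. *Every mechanism that has a PNE whenever two users have strictly increasing valuations has liquid price of anarchy at least $4/3$.*

The proof is given in Appendix B.

## 4 Incentives and Equilibria under Taxation

A central authority fixes a tax rate $t\ge0$. We write
$$
\theta:=\frac1{1+t},\qquad s:=\sqrt{1+t}.
$$
At a unit price $m$, user $i$ can afford the amount $y$ together with the tax if and only if $my\le\theta c_i$. Since the tax is refunded, it does not otherwise enter her utility.

### 4.1 The taxed VCG mechanism

For the $z$-th unit, the highest price that user $i$ is both willing and able to pay is $\min\{v'_{i,+}(z),\theta c_i/z\}$. We therefore define her *taxed valuation* as
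$$
\tilde v_i(y):=\int_0^y\min\Big\{v'_{i,+}(z),\frac{\theta c_i}{z}\Big\}\,dz .
$$
This function is continuous, concave and nondecreasing, and $v_i-\tilde v_i$ is nondecreasing. Its one-sided derivatives are
$$
\tilde v'_{i,\pm}(y)=\min\{v'_{i,\pm}(y),\theta c_i/y\}\quad(y>0),\qquad \tilde v'_{i,+}(0)=v'_{i,+}(0).\tag{1}
$$

The mechanism forms the taxed valuations from the reports and selects
$$
\mathbf x\in\operatorname*{argmax}_{\mathbf z\in\mathcal X}\ \sum_{i\in\mathcal N}\tilde v_i(z_i),\tag{2}
$$
with any fixed tie-breaking rule. It charges user $i$ the amount $p_i:=e_i(x_i)$, where
$$
e_i(y):=W_i(0)-W_i(y),\qquad W_i(y):=\max\Big\{\sum_{j\ne i}\tilde v_j(z_j):\mathbf z\in\mathcal X,\ z_i=y\Big\}.
$$

Applying VCG to distorted valuations does not preserve truthfulness in general. Here it does, because the distortion only imposes a limit on quantity that the user cannot raise by misreporting her valuation.

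**Proposition 2.** *Under truthful reports, $0\le p_i\le\theta c_i$ and $v_i(x_i)-p_i\ge v_i(0)$ for every user $i$. Furthermore, the following hold.*

1. *With public budgets, the mechanism is truthful.*
2. *With private budgets, it is truthful if each user must post her reported budget as a bond, of which all but $p_i$ is returned.*
3. *With private budgets and no bond, it is truthful in expectation if a user who reports the budget $\hat c_i$ is charged $\hat c_i$ with probability $p_i/\hat c_i$, and nothing otherwise.*

The proof is given in Appendix A.

### 4.2 The taxed Kelly mechanism

Now consider a single resource. Each user submits a bid $b_i\ge0$. With $B:=\sum_jb_j$, user $i$ receives $x_i=b_i/B$, and nobody receives anything if $B=0$. The authority collects $(1+t)b_i$ and refunds $tb_i$. Thus user $i$ maximizes $v_i(x_i)-b_i$ subject to $b_i\le\theta c_i$.

**Remark 1.** The same game arises without any refund in two ways. If budgets are public, the authority can restrict bids to $[0,\theta c_i]$. If they are private, it can charge $(1+t)b_i$ with probability $\theta$.

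For $B>0$, define the share function
$$
g_i(B,t):=\operatorname*{argmax}\big\{v_i(y)+B\ln(1-y):\ 0\le y<1,\ By\le\theta c_i\big\}.\tag{3}
$$

**Proposition 3.** *Suppose at least two users have strictly increasing valuations. Then the PNE are exactly the profiles $b_i=Bg_i(B,t)$, where $B>0$ satisfies*
$$
\sum_{i\in\mathcal N}g_i(B,t)=1.\tag{4}
$$
*A PNE exists, and all PNE yield the same allocation.*

The proof, given in Appendix A, uses the monotonicity and continuity argument that Hota and Sundaram (2018) apply to their equilibrium equation.

## 5 Main Results

We now determine the efficiency of both mechanisms at every tax rate.

### 5.1 Truthful mechanisms

We begin with two examples on a single resource. The first shows why a tax helps, and the second shows that the rate can be too high.

**Example 1.** Let $v_1(y)=y$, $v_2(y)=Hy$ with $H$ large, and $c_1=c_2=1$. User 2 needs only the amount $1/H$ to reach her budget, so $\mathrm{LW}^*=2-1/H$. At $t=0$, she receives the entire resource and the liquid welfare is $1$. At $t=2$, each user receives $1/2$ and the liquid welfare is $3/2$.

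**Example 2.** Let $v_1(y)=3y$, $c_1=3$, $v_2(y)=y$ and $c_2=9$. It is optimal to give everything to user 1, so $\mathrm{LW}^*=3$. At $t=8$, she receives only $1/3$, and the liquid welfare is $5/3$.

The following result identifies the rates that balance these two effects. Define
$$
\beta_V(t):=\begin{cases}\dfrac{t+2}{t+1},&0\le t\le2,\\[2mm] \dfrac43,&2\le t\le3,\\[2mm] \dfrac{s^2}{2s-1},&t\ge3.\end{cases}
$$

**Theorem 1.** *Consider the taxed VCG mechanism with rate $t\ge0$ under Assumption 1.*

1. *Under truthful reports, its allocation satisfies $\mathrm{LW}^*\le\beta_V(t)\,\mathrm{LW}(\mathbf x)$.*
2. *The factor $\beta_V(t)$ cannot be lowered, even for two users with linear valuations on a single resource.*

The proof is given in Appendix C. At $t=0$ we recover the ratio $2$ of the uniform price auction. Combining the theorem with Propositions 1 and 2 settles the problem stated in the introduction.

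**Corollary 1.** *For a single resource, public budgets and every $n\ge2$, the optimal ratio of a truthful mechanism is exactly $4/3$, for both linear and concave valuations. It is attained by a deterministic mechanism, and randomization cannot improve it. With private budgets, the optimal ratio of a mechanism that is truthful in expectation is also exactly $4/3$.*

In the linear case, an optimal mechanism is thus very simple: divide every budget by three and run the uniform price auction.

### 5.2 Proportional allocation

Under proportional allocation, users also lower their bids to reduce the price. As a result, only one tax rate is optimal. Define
$$
\beta_K(t):=\frac{\max\{2s,s^2\}}{2s-1}.
$$

**Theorem 2.** *Consider the taxed Kelly mechanism with rate $t\ge0$.*

1. *The allocation at every PNE satisfies $\mathrm{LW}^*\le\beta_K(t)\,\mathrm{LW}(\mathbf x)$.*
2. *Over instances with any number of users, the factor $\beta_K(t)$ cannot be lowered.*

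The proof is given in Appendix C. The function $\beta_K$ falls from $2$ at $t=0$ to $4/3$ at $t=3$, and rises thereafter. Proposition 1 and Remark 1 now give the following result.

**Corollary 2.** *For a single resource and every $n\ge2$, the optimal liquid price of anarchy among mechanisms that know the budgets is exactly $4/3$. It is attained by proportional allocation with each bid capped at one quarter of the bidder's budget.*

The value $4/3$ is also the price of anarchy of the Kelly mechanism without budgets (Johari and Tsitsiklis, 2004). At the right tax rate, budgets therefore cause no additional worst-case loss.

The versions with a refund or a lottery attain $4/3$ without knowing the budgets. This is consistent with the lower bound $2-1/n$ of Caragiannis and Voudouris (2021) for private budgets, whose model has deterministic payments and no refunds.

## 6 Uniform versus Differentiated Tax Rates

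We now let user $i$ face her own rate $t_i$, and write $\theta_i:=1/(1+t_i)$. Propositions 2 and 3 hold with the same proofs. Since every uniform rate in $[2,3]$ is optimal in Theorem 1, one might expect that different rates from this interval are optimal as well. This is not the case.

**Proposition 4.** *The following hold for the ratio of the taxed VCG mechanism and for the liquid price of anarchy of the taxed Kelly mechanism.*

1. *If two users face different rates, it is strictly larger than $4/3$, already on a single resource.*
2. *If $1/4\le\theta_i\le\eta/4$ for every $i$, where $\eta\in[1,4]$, it is at most $1+\eta/3$.*

The proof is given in Appendix D. The second statement covers budgets that are known only approximately. If the authority uses $t=3$ with estimates that lie in $[c_i,\eta c_i]$, payments remain affordable and the guarantee is $1+\eta/3$.

**Remark 2.** Caragiannis and Voudouris (2021) require payments to be differentiable functions of unbounded bids. The cap in Corollary 2 can be smoothed to meet this requirement, with liquid price of anarchy at most $4/3+\epsilon$ for any $\epsilon>0$. Details are in Appendix D.

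## 7 Discussions

### 7.1 Implementation

The taxed VCG mechanism solves $n+1$ concave maximization problems over $\mathcal X$: problem (2), and one problem for each $W_i(0)$. As with any VCG mechanism, exact truthfulness presumes exact solutions.

On a single resource, (2) amounts to finding a price $m$ at which the users' demands, truncated at $\theta c_i/m$, add up to the supply. The payments are then those of the auction of Ausubel (2004) with the truncated demands.

### 7.2 Limitations and open questions

The tax raises liquid welfare at a possible cost in revenue, since no user pays more than $\theta c_i$ in expectation. With randomized payments, participation is individually rational only in expectation.

The $34$-approximation of Lu and Xiao (2015) for private budgets is truthful for every outcome of its random choices, uses no bond, and allows non-concave valuations. We do not determine the optimal ratio under those stronger requirements. Our truthfulness proof also uses the fact that each user cares about one scalar amount, so it does not cover general valuations over several goods.

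## 8 Conclusion

We studied a refundable tax as a means of controlling how budget-constrained users utilize shared resources. We showed that the tax is compatible with truthfulness, and computed the worst-case liquid welfare of the taxed VCG and Kelly mechanisms at every rate. At suitable uniform rates, both attain the ratio $4/3$. This matches the known lower bounds for truthful mechanisms and for equilibria of mechanisms that know the budgets.

## References

- S. Afiouni and C. Kroer. Pacing equilibria in abstract mechanisms. arXiv:2609.27285, 2026.
- L. M. Ausubel. An efficient ascending-bid auction for multiple objects. *American Economic Review*, 2004.
- S. Bhattacharya, V. Conitzer, K. Munagala, and L. Xia. Incentive compatible budget elicitation in multi-unit auctions. *SODA*, 2010.
- I. Caragiannis, D. Fotakis, and S. Skoulakis. A unified framework for uniform-price resource allocation mechanisms. arXiv:2606.06151, 2026.
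- I. Caragiannis and A. A. Voudouris. The efficiency of resource allocation mechanisms for budget-constrained users. *Mathematics of Operations Research*, 2021. arXiv:1707.03551.
- Y.-K. Che and I. Gale. The optimal mechanism for selling to a budget-constrained buyer. *Journal of Economic Theory*, 2000.
- R. Cole, N. Devanur, V. Gkatzelis, K. Jain, T. Mai, V. Vazirani, and S. Yazdanbod. Convex program duality, Fisher markets, and Nash social welfare. *EC*, 2017.
- R. Cornes and R. Hartley. Asymmetric contests with general technologies. *Economic Theory*, 2005.
- S. Dobzinski, R. Lavi, and N. Nisan. Multi-unit auctions with budget limits. *Games and Economic Behavior*, 2012.
- S. Dobzinski and R. Paes Leme. Efficiency guarantees in auctions with budgets. *ICALP*, 2014.
- G. Goel, V. Mirrokni, and R. Paes Leme. Polyhedral clinching auctions and the AdWords polytope. *Journal of the ACM*, 2015.
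- H. Hirai and R. Sato. Polyhedral clinching auctions for indivisible goods. *WINE*, 2023.
- A. R. Hota and S. Sundaram. Controlling human utilization of failure-prone systems via taxes. arXiv:1802.09490, 2018.
- R. Johari and J. N. Tsitsiklis. Efficiency loss in a network resource allocation game. *Mathematics of Operations Research*, 2004.
- F. Kelly. Charging and rate control for elastic traffic. *European Transactions on Telecommunications*, 1997.
- T. Kroll, G. Schäfer, and A. Tsikiridis. Tight liquid welfare guarantees for auctions with budgets. arXiv:2609.39532, 2026.
- P. Lu and T. Xiao. Improved efficiency guarantees in auctions with budgets. *EC*, 2015.
- V. Syrgkanis and É. Tardos. Composable and efficient mechanisms. *STOC*, 2013.

# Appendices

## A Incentives and Equilibria

### A.1 Truthfulness

Fix a user and the reports of all other users, and drop the user's index. Let $Y$ be the projection of $\mathcal X$ on her coordinate. It is a compact interval containing $0$.

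The function $W$ is concave on $Y$, because $\mathcal X$ is convex and the taxed valuations are concave. It is nonincreasing, because $\mathcal X$ is downward closed. Hence $e$ is convex and nondecreasing, with $e(0)=0$. It does not depend on the user's own report.

For a budget $c$, define her *affordable set*
$$
A(c):=\{0\}\cup\{y\in Y:\ y>0,\ y\,e'_-(y)\le\theta c\}.
$$
This set grows with $c$ and does not depend on her valuation.

**Lemma 1.** *If the user reports $(v,c)$ and receives $x$, then $x\in A(c)$, and $x$ maximizes $v-e$ over $A(c)$.*

*Proof.* By (2) and the definition of $W$, the point $x$ maximizes $\tilde v-e$ over $Y$. If $x>0$, this and (1) give
$$
e'_-(x)\le\tilde v'_-(x)\le\theta c/x.
$$
Hence $x\in A(c)$. Now let $y\in A(c)$ be different from $x$.

**Case 1: $y<x$.** Since $v-\tilde v$ is nondecreasing,
$$
v(x)-v(y)\ge\tilde v(x)-\tilde v(y)\ge e(x)-e(y).
$$

**Case 2: $y>x$.** The optimality of $x$, the convexity of $e$ and the definition of $A(c)$ give
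$$
\tilde v'_+(x)\le e'_+(x)\le e'_-(y)\le\theta c/y.
$$
If $x>0$, the right side is strictly less than $\theta c/x$, so (1) yields $\tilde v'_+(x)=v'_+(x)$. This equality also holds if $x=0$. Thus $v'_+(x)\le e'_+(x)$. By the concavity of $v$ and the convexity of $e$,
$$
v(y)-v(x)\le v'_+(x)(y-x)\le e'_+(x)(y-x)\le e(y)-e(x).\qquad\square
$$

**Proof of Proposition 2.** If $x>0$, convexity and Lemma 1 give $0\le e(x)\le x\,e'_-(x)\le\theta c$. If $x=0$, the payment is zero. Since $0\in A(c)$, Lemma 1 also gives $v(x)-e(x)\ge v(0)$.

Suppose the true type is $(v,c)$, and the user reports $(\hat v,\hat c)$ and receives $\hat x$. If $\hat c\le c$, then Lemma 1 applied to the report gives $\hat x\in A(\hat c)\subseteq A(c)$. Applied to the true type, it gives
$$
v(\hat x)-e(\hat x)\le v(x)-e(x).\tag{5}
$$
This proves the first statement. It also proves the second, because the user cannot post a bond $\hat c>c$.

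For the third statement, the probability $e(\hat x)/\hat c$ is at most $\theta\le1$, and the expected payment is $e(\hat x)$. Reports with $\hat c\le c$ are covered by (5), so let $\hat c>c$. If $e(\hat x)>0$, the charge exceeds her budget with positive probability, and her expected utility is $-\infty$. If $e(\hat x)=0$, then $e$ vanishes on $[0,\hat x]$. Hence $\hat x\in A(c)$, and (5) holds again. $\square$

### A.2 Characterization of pure Nash equilibria

A profile with exactly one positive bid is not a PNE, since that user gains by halving her bid. The zero profile is a PNE only if $v_i(1)=v_i(0)$ for all $i$, since otherwise some user gains from a small bid.

Now consider a profile with at least two positive bids, so that $B_{-i}:=B-b_i>0$ for every $i$. User $i$ can obtain any share $y\in[0,1)$ at the cost $B_{-i}\,y/(1-y)$. This cost is convex and increasing in $y$. At $y=x_i$, it equals $Bx_i$ and has derivative $B/(1-x_i)$. Her problem is therefore concave, and $b_i$ is a best response if and only if the following three conditions hold:

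- **(K1)** $Bx_i\le\theta c_i$.
- **(K2)** If $x_i>0$, then $(1-x_i)\,v'_{i,-}(x_i)\ge B$.
- **(K3)** If $Bx_i<\theta c_i$, then $(1-x_i)\,v'_{i,+}(x_i)\le B$.

**Proof of Proposition 3.** Conditions (K1)–(K3) are also the optimality conditions of the strictly concave problem (3). Hence every PNE satisfies $x_i=g_i(B,t)$ and (4). Conversely, suppose (4) holds. Since every $g_i$ is less than $1$, at least two of them are positive, and the bids $Bg_i(B,t)$ form a PNE.

It remains to solve (4). Write $g_i(B,t)=\min\{h_i(B),\theta c_i/B\}$, where $h_i(B)$ maximizes $v_i(y)+B\ln(1-y)$ over $[0,1)$. The one-sided derivatives of this objective decrease in $B$, so $h_i$ is nonincreasing. Comparison with $y=0$ gives
$$
h_i(B)\le1-\exp\big(-(v_i(1)-v_i(0))/B\big).
$$
Thus, locally in $B$, the maximization takes place over a fixed compact interval. By Berge's maximum theorem, the unique maximizer of a jointly continuous function over a fixed compact set is continuous in the parameter. Hence $h_i$ and $g_i$ are continuous in $B$.

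As $B\to\infty$, every $g_i$ tends to $0$. If $v_i$ is strictly increasing and $z<1$, then $h_i(B)>z$ whenever $B<(1-z)v'_{i,+}(z)$. For such a user, $g_i\to1$ as $B\downarrow0$. There are at least two such users, so the intermediate value theorem yields a solution of (4).

Finally, every $g_i$ is nonincreasing in $B$. Any two solutions of (4) therefore give the same value of each $g_i$. $\square$

## B A Welfare Inequality and the Lower Bounds

Both upper bounds follow from one inequality for a single user. It compares her actual amount $x$ with an alternative amount $y$, valuing the difference at $\kappa$ times a price $m$. Note that $\ell=\min\{v,c\}$ is concave, nondecreasing and nonnegative, and that $v-\ell$ is nondecreasing.

**Lemma 2.** *Let $1\le\kappa\le\beta$, $\theta>0$, and let $x,y,m$ be nonnegative real numbers. The inequality*
$$
\ell(y)\le\beta\,\ell(x)+\kappa m\,(y-x)\tag{6}
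$$
*holds if $y=x$, and in each of the following cases.*

1. *$y<x$, $m\le v'_-(x)$, $mx\le\theta c$, and $1+\kappa\theta\le\beta$.*
2. *$y>x$, $mx\ge\theta c$, and $(1+\kappa\theta)^2\le4\beta\kappa\theta$.*
3. *$y>x$ and $v'_+(x)\le m$.*
4. *$x<y\le1$, $(1-x)v'_+(x)\le m$, and $\beta^2\le4\kappa(\beta-1)$.*

*Proof.* The claim for $y=x$ is immediate.

**Case 1.** If $v(x)\ge c$, the right side of (6) is at least $\beta c-\kappa\theta c\ge c\ge\ell(y)$.

Otherwise $\ell(x)=v(x)$. Concavity gives $v(y)\le v(x)-m(x-y)$ and $v(x)\ge v(0)+mx\ge mx$. Hence
$$
\ell(y)+\kappa m(x-y)\le v(x)+(\kappa-1)m(x-y)\le\kappa v(x)\le\beta\ell(x).
$$

**Case 2.** Here $x>0$. Let $\rho:=y/x>1$. Since $\ell$ is concave and nonnegative, $\ell(x)\ge\ell(y)/\rho$. Furthermore,
$$
m(y-x)\ge\theta c(\rho-1)\ge\theta(\rho-1)\ell(y).
$$
By the inequality of arithmetic and geometric means, the right side of (6) is at least
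$$
\ell(y)\Big(\frac\beta\rho+\kappa\theta\rho-\kappa\theta\Big)\ge\ell(y)\big(2\sqrt{\beta\kappa\theta}-\kappa\theta\big)\ge\ell(y).
$$

**Case 3.** We have $\ell(y)-\ell(x)\le v(y)-v(x)\le m(y-x)$, and (6) follows from $\beta,\kappa\ge1$.

**Case 4.** Let $u:=1-x$ and $\lambda:=\ell'_+(x)$. Then $0\le\lambda\le v'_+(x)\le m/u$. Concavity gives $\ell(y)\le\ell(x)+\lambda(y-x)$ and $\ell(x)\ge\lambda x$. The right side of (6) minus its left side is therefore at least
$$
\lambda\big[(\beta-1)(1-u)-(1-\kappa u)(y-x)\big].
$$
If $\kappa u\ge1$, the bracket is nonnegative. Otherwise, since $y-x\le u$, the bracket is at least $\kappa u^2-\beta u+\beta-1$. This quadratic is nonnegative, because its discriminant $\beta^2-4\kappa(\beta-1)$ is nonpositive. $\square$

**Proof of Proposition 1.** Let $c_1=c_2=1$, and let all other users have zero valuations.

For the first statement, let $v_1(y)=v_2(y)=Hy$ with $H>1$. One of the two users, say user 1, has expected share at most $1/2$. Adding her two incentive constraints for the slopes $H$ and $1$ shows that her expected share does not increase when she reports the slope $1$. In the instance with slopes $(1,H)$, the liquid welfare is thus at most $3/2$, while $\mathrm{LW}^*=2-1/H$. Let $H\to\infty$.

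For the second statement, take a PNE of the instance with $v_1(y)=v_2(y)=y$. Say user 1 has expected share at most $1/2$. Replacing $v_2$ by $1+y$ changes no preferences, so the profile remains a PNE. Its liquid welfare is at most $3/2$, while giving everything to user 1 yields $2$. $\square$

## C Proofs of the Main Results

### C.1 Proof of Theorem 1

**Part 1 (upper bound).** Let $\mathbf x^*$ maximize liquid welfare, and define
$$
m_i:=\begin{cases}\tilde v'_{i,+}(x_i),&x_i^*>x_i,\\ \tilde v'_{i,-}(x_i),&x^*_i<x_i,\\0,&x_i^*=x_i.\end{cases}
$$
Since $\mathcal X$ is convex and $\mathbf x$ solves (2), the derivative of the objective at $\mathbf x$ in the direction $\mathbf x^*-\mathbf x$ is nonpositive:
$$
\sum_{i\in\mathcal N}m_i(x_i^*-x_i)\le0.\tag{7}
$$
A term with $x_i^*<x_i$ is finite, since $m_i\le\theta c_i/x_i$. The other terms are nonnegative, so (7) forces all $m_i$ to be finite.

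Let $\beta:=\beta_V(t)$. We choose $\kappa\in[1,\beta]$ such that
$$
1+\kappa\theta\le\beta,\qquad(1+\kappa\theta)^2\le4\beta\kappa\theta.\tag{8}
$$

- For $t\le2$, let $\kappa=1$. Then $\beta=1+\theta$, and (8) holds because $\theta\ge1/3$.
- For $2\le t\le3$, let $\kappa=(1+t)/3\in[1,4/3]$. Then $\kappa\theta=1/3$, and both conditions in (8) hold with equality.
- For $t\ge3$, let $\kappa=\beta=s^2/(2s-1)$. Then $\kappa\theta=1/(2s-1)$ and $1+\kappa\theta=2s/(2s-1)$. The first condition holds because $s\ge2$, and the second holds with equality.

We now apply Lemma 2 to each user, with $x=x_i$, $y=x_i^*$ and $m=m_i$. If $x_i^*<x_i$, then (1) shows that Case 1 applies. If $x_i^*>x_i$, then (1) gives either $m_ix_i=\theta c_i$ or $m_i=v'_{i,+}(x_i)$, so Case 2 or Case 3 applies. Summing (6) over all users and using (7), we obtain $\mathrm{LW}^*\le\beta\,\mathrm{LW}(\mathbf x)$.

**Part 2 (tightness).** For $2\le t\le3$, the claim follows from Propositions 1 and 2.

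For $t\le2$, let $v_1(y)=y$, $c_1=1$, $v_2(y)=Hy$ and $c_2=1+t$, with $H>1+t$. For $z\in(0,1)$, we have $\tilde v_2'(z)=\min\{H,1/z\}>1$, while the derivative of $\tilde v_1$ never exceeds $1$. Hence $\mathbf x=(0,1)$ and $\mathrm{LW}(\mathbf x)=1+t$. Giving user 2 only the amount $(1+t)/H$ shows that $\mathrm{LW}^*\ge2+t-(1+t)/H$. Let $H\to\infty$.

For $t\ge3$, let $v_1(y)=sy$, $c_1=s$, $v_2(y)=y$ and $c_2=1+t$. Then $\tilde v'_2=1$ on $(0,1)$. The derivative $\tilde v_1'(z)=\min\{s,1/(sz)\}$ is above $1$ for $z<1/s$ and below $1$ for $z>1/s$. Hence $\mathbf x=(1/s,1-1/s)$ and $\mathrm{LW}(\mathbf x)=2-1/s$. Since $\mathrm{LW}^*\ge s$, the ratio is at least $s^2/(2s-1)$. $\square$

### C.2 Proof of Theorem 2

**Part 1 (upper bound).** If the zero profile is a PNE, all valuations are constant on $[0,1]$ and there is nothing to prove. By Appendix A.2, every other PNE satisfies $\sum_ix_i=1$ and (K1)–(K3).

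Let $\kappa:=s^2/(2s-1)\ge1$ and $\beta:=\beta_K(t)$. Then $\kappa\theta=1/(2s-1)$ and $\beta=\max\{1+\kappa\theta,\kappa\}$. Moreover,
$$
(1+\kappa\theta)^2=4\kappa^2\theta\le4\beta\kappa\theta,
$$
so (8) holds.

We also have $\beta^2\le4\kappa(\beta-1)$. For $s\le2$, both sides equal $4s^2/(2s-1)^2$. For $s\ge2$, it follows from $\beta=\kappa\ge4/3$.

Let $\mathbf x^*$ maximize liquid welfare, and apply Lemma 2 to each user with $x=x_i$, $y=x_i^*$ and $m=B$. If $x_i^*<x_i$, Case 1 applies by (K1) and (K2). If $x_i^*>x_i$, Case 2 or Case 4 applies by (K3). Summing over all users gives
$$
\mathrm{LW}^*\le\beta\,\mathrm{LW}(\mathbf x)+\kappa B\Big(\sum_ix_i^*-1\Big)\le\beta\,\mathrm{LW}(\mathbf x).
$$

**Part 2 (tightness).** For $t\le3$, let $v_1(y)=y$ and $c_1=1+t$. Let users 2 and 3 have valuation $Hy$, with $H\ge2$, and budget $1/2$ each. Consider the bids
$$
b_1=\frac1s-\frac1{s^2},\qquad b_2=b_3=\frac1{2s^2}.
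$$
Then $B=1/s$ and $x_1=1-1/s$. User 1 satisfies $(1-x_1)v_1'(x_1)=B$. Users 2 and 3 bid their maximum and satisfy (K2). Hence this is a PNE. Its liquid welfare is at most $2-1/s$, while $\mathrm{LW}^*\ge2-1/H$. As $H\to\infty$, the resulting lower bound on the ratio tends to $2s/(2s-1)$.

For $t\ge3$, let $v_1(y)=sy$, $c_1=s$ and $b_1=1/s$. Add $k$ users with budget $1+t$, bid $\delta:=(1-1/s)/k$ and valuation $y/(1-\delta)$. Then $B=1$. User 1 bids her maximum, and (K2) holds because $s-1\ge1$. Every other user satisfies $(1-x_i)v_i'(x_i)=B$. Hence this is a PNE. As $k\to\infty$, its liquid welfare tends to $2-1/s$, while $\mathrm{LW}^*\ge s$. $\square$

## D Proofs Pertaining to Differentiated Tax Rates

**Proof of Proposition 4.** For the first statement, suppose $\theta_1<\theta_2$, and let $q:=\theta_1/(\theta_1+\theta_2)<1/2$. Take $v_1(y)=y$, $v_2(y)=Hy$ with $H\ge2/q$, and $c_1=c_2=1$. Let all other users have zero valuations.

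We claim that $x_1\le q$ under both mechanisms. Suppose instead that $x_1>q$, so that $x_2<1-q$.

Under the taxed VCG mechanism, (1) gives
$$
\tilde v'_{1,-}(x_1)\le\theta_1/x_1<\theta_1+\theta_2\le\tilde v'_{2,+}(x_2).
$$
Moving a small amount from user 1 to user 2 would then increase the objective in (2), a contradiction.

Under the taxed Kelly mechanism, (K1) gives $B<\theta_1+\theta_2\le2$, and hence $Bx_2<\theta_2$. Then (K3) gives $2\le Hq<H(1-x_2)\le B$, again a contradiction.

Thus $\mathrm{LW}(\mathbf x)\le1+q$, while $\mathrm{LW}^*=2-1/H$. Letting $H\to\infty$ shows that the ratio is at least $2/(1+q)>4/3$.

For the second statement, repeat Part 1 of the proofs of Theorems 1 and 2 with $\kappa=4/3$ and $\beta=1+\eta/3$. Use $\theta=\eta/4$ in Case 1 of Lemma 2, where $1+\kappa\theta=\beta$. Use $\theta=1/4$ in Case 2, where $(1+\kappa\theta)^2=16/9\le4\beta/3$. The condition of Case 4 reads $\beta^2\le\frac{16}{3}(\beta-1)$, which holds for all $\beta\in[4/3,4]$. $\square$

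**Details for Remark 2.** Fix $\eta\in(1,4)$. Allocate proportionally and charge $\pi_i(b_i)$, where $\pi_i$ is convex and continuously differentiable, $\pi_i(b)=b$ for $b\le c_i/4$, and $\pi_i(\eta c_i/4)=c_i$.

At a PNE with at least two positive bids, (K1) holds with $\theta=\eta/4$. Condition (K2) holds because $\pi_i'\ge1$, and (K3) holds with $\theta=1/4$. The preceding proof uses only these facts, so it gives the bound $1+\eta/3$, which tends to $4/3$ as $\eta\downarrow1$.

A PNE exists by the argument for Proposition 3, with the constraint $By\le\eta c_i/4$ and with $B\ln(1-y)$ replaced by $-\int_0^yB\pi_i'(Bz)/(1-z)\,dz$ in (3).
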